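\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{A short proof of the stability of Feynman-Kac formulae with path-dependent potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In particle algorithms such as the mixture Kalman filter, the weight of a
particle is a function of its whole trajectory. Chopin, Del Moral and
Rubenthaler bounded the error of these algorithms when the potential functions
forget the past exponentially fast. We give a short, self-contained proof of
their bound, under the same hypotheses and with smaller constants. The proof
needs neither the Hilbert metric nor an auxiliary particle system: one
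elementary inequality on weighted averages controls both the effect of
truncating a potential and the rate at which errors are forgotten. As a
by-product, we show that the time-uniform estimate holds at rate $N^{-1/2}$ in
the number of particles, with no restriction on the rate of forgetting.
\end{abstract}

\section{Introduction}

A particle filter makes a sampling error at every time step, and it is useful
over long horizons only if these errors do not build up. For a hidden Markov
chain $(\Lambda_n)$ with mixing transitions, and potential functions that depend
on the current state, this question is well understood; see \citet{DMG},
\citet{LGO}, and the books of \citet{DM} and \citet{CMR}. For recent
perturbation bounds under much weaker mixing conditions, see \citet{DMGerber}.

In the mixture Kalman filter \citep{ChenLiu} and in mixture GARCH models
\citep{Chopin}, the potential at time $n$ depends instead on the entire path
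$\Lambda_{0:n}=(\Lambda_0,\ldots,\Lambda_n)$. The path process never mixes, so
the classical theory does not apply as it stands. \citet{CDR} obtained an
explicit error bound for such models, assuming that each potential is within a
factor $1+O(\tau^p)$ of a `truncated' potential, which depends on the last $p$
states. Their proof, the only one we know of, proceeds through six lemmas. It
shows that the truncated filter contracts the Hilbert metric, using results of
\citet{LGO}. It propagates truncation errors and sampling errors separately,
converting between the Hilbert metric and the total variation norm in each case.
It also builds a second particle system and couples it with the first.

In this paper, we derive the same bound from three short lemmas, without using
any outside result. We fix the final time $n$ and the test function $f$, and we
attach to a measure $\mu$ on paths of length $i+1$ one number $F_i(\mu)$: the
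mean of $f$ when $\mu$ is carried to time $n$ with the truncated potentials. We
then follow this number along the true filter and along the true particle
system. Truncation enters only through the definition of $F_i$, so there is no
second particle system and nothing to couple. Moreover, truncating a potential
and changing the past of a trajectory have the same effect, namely to multiply a
measure by a density bounded above and below. A single inequality therefore
deals with both, and it gives exactly the Birkhoff coefficient that appears in
the bound.

The ingredients have well-known origins, and our contribution is to show that
they suffice. The truncated potentials, and the idea of telescoping along the
truncated model, are due to \citet{CDR}. Writing a Feynman-Kac semigroup as a
reweighting followed by a Markov operator, and bounding oscillations, is the
method of \citet{DMG} and \citet[Chapters 4 and 7]{DM}. Lemma \ref{lem:weight}
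is a form of the oscillation inequality of \citet{Hopf}, and of the sharp
comparison between total variation and the Hilbert metric in \citet{CF}. Lemma
\ref{lem:sample} is the usual estimate for normalised importance sampling.

Section \ref{sec:model} sets up the model. Section \ref{sec:local} gives the two
local estimates, and Section \ref{sec:mix} the contraction property. Section
\ref{sec:main} proves the main theorem and its time-uniform corollary, which
contain Theorem 7 and Corollary 8 of \citet{CDR}. Section \ref{sec:unif}, on
which the preceding sections do not depend, uses the same tools to reach the
rate $N^{-1/2}$.

\section{Model and notations\label{sec:model}}

The state process is a Markov chain on a measurable space $E$, with initial law
$\zeta$ and transition kernels $Q_n$, $n\geq1$. The potential
$\Psi_n:E^{n+1}\to(0,\infty)$ is the likelihood of the $n$-th observation, given
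the earlier observations and the path $\lambda_{0:n}$. The observations are
fixed throughout and omitted from the notations; the constants below may depend
on them. All functions are measurable, and empty products equal one. The
hypotheses are those of \citet{CDR}.

\begin{hypothesis}
There are a measure $\xi$ on $E$ and constants $\varepsilon_n\in(0,1)$ such that
$\varepsilon_n\xi\leq Q_n(\lambda,\cdot)\leq\varepsilon_n^{-1}\xi$ for all
$n\geq1$ and $\lambda\in E$.
\end{hypothesis}

\begin{hypothesis}
There are constants $p_0\geq1$, $\tau\in(0,1)$ and $\phi_n>0$ such that, for all
$n\geq p\geq p_0$, some function $\tilde\Psi_n^p$ of the last $p$ states
$\lambda_{n-p+1:n}$ satisfies
\[
|\Psi_n-\tilde\Psi_n^p|\leq\phi_n\tau^p\,(\Psi_n\wedge\tilde\Psi_n^p)
\quad\text{on }E^{n+1}.
\]
For $n<p$, we put $\tilde\Psi_n^p=\Psi_n$.
\end{hypothesis}

\begin{hypothesis}
There are constants $a_n,b_n\geq1$ such that $\Psi_n$ and $\tilde\Psi_n^p$ take
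their values in $[1/a_n,b_n]$.
\end{hypothesis}

For a bounded function $u$, let $\osc(u)=\sup u-\inf u$. For a probability
measure $\mu$ and a bounded weight $w>0$, the reweighted measure $w.\mu$ is
defined by $w.\mu(u)=\mu(wu)/\mu(w)$, and $S^N(\mu)$ is the empirical measure of
$N$ independent draws from $\mu$. For a probability measure $\mu$ on $E^n$, put
\begin{gather*}
\bar Q_n\mu(d\lambda_{0:n})=\mu(d\lambda_{0:n-1})Q_n(\lambda_{n-1},d\lambda_n),\\
R_n\mu=\Psi_n.(\bar Q_n\mu),\qquad R_n^N\mu=\Psi_n.S^N(\bar Q_n\mu).
\end{gather*}
The filter and its particle approximation are given by
\[
\mu_0=\mu_0^N=\zeta,\qquad\mu_n=R_n\mu_{n-1},\qquad\mu_n^N=R_n^N\mu_{n-1}^N,
\]
where the draws at time $n$ are conditionally independent given the past. The
quantity to be bounded is
\[
\mathcal E_{n,N}^p=\sup_f\,\mathbb E\left|\mu_n^N(f)-\mu_n(f)\right|,
\]
where $f$ ranges over the functions $E^{n+1}\to[-1,1]$ that depend only on the
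last $p$ states (on all the states if $p>n$). The bound is expressed through the
coefficients
\[
\tilde\varepsilon_{k,p}^2=\frac{\varepsilon_k^2}{\prod_{l=k}^{k+p-2}a_lb_l},
\qquad
\tilde\rho_{k,p}=\frac{1-\tilde\varepsilon_{k,p}^2}{1+\tilde\varepsilon_{k,p}^2},
\]
both of which lie in $(0,1)$.

\section{Local errors induced by reweighting and sampling\label{sec:local}}

The first lemma bounds the change in an average when its weights are multiplied
by factors between $1/K$ and $K$.

\begin{lem}\label{lem:weight}
Let $\nu,\nu'$ be finite nonzero measures with $\nu\leq K\nu'$ and
$\nu'\leq K\nu$. Then, for any bounded $u$,
\[
\left|\frac{\nu(u)}{\nu(1)}-\frac{\nu'(u)}{\nu'(1)}\right|
\leq\frac{K-1}{K+1}\,\osc(u).
\]
\end{lem}

\begin{proof}
We may assume that $\inf u=0$ and $\sup u=1$. Call the two averages $s$ and $t$,
and put $A=\sqrt{s(1-t)}$, $B=\sqrt{t(1-s)}$. The arithmetic-geometric mean
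inequality gives $A+B\leq1$. From $\nu(u)\nu'(1-u)\leq K^2\nu'(u)\nu(1-u)$ we
get $A\leq KB$, that is, $A-B\leq\frac{K-1}{K+1}(A+B)$. Hence
$s-t=(A-B)(A+B)\leq\frac{K-1}{K+1}$, and the same holds for $t-s$ by symmetry.
\end{proof}

\begin{lem}\label{lem:sample}
Let $\eta$ be a probability measure, $\eta^N=S^N(\eta)$, and let $w$ be a
bounded weight with $\inf w>0$. Then, for any bounded $u$,
\[
\mathbb E\left|w.\eta^N(u)-w.\eta(u)\right|
\leq\frac{\sup w}{\inf w}\,\frac{\osc(u)}{\sqrt N}.
\]
\end{lem}

\begin{proof}
Subtract a constant from $u$ so that $\eta(wu)=0$; then $|u|\leq\osc(u)$. The
difference is at most $|\eta^N(wu)|/\inf w$ in absolute value, and $\eta^N(wu)$
is the mean of $N$ independent centred variables bounded by $\osc(u)\sup w$. Its
standard deviation is thus at most $\osc(u)\sup w/\sqrt N$.
\end{proof}

\section{Mixing and contraction properties\label{sec:mix}}

Fix $n\geq1$, $p\geq p_0$, and a function $f$ as in the definition of
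$\mathcal E_{n,N}^p$. For $0\leq i\leq n$, each past $x=\lambda_{0:i}$ defines a
finite measure on the futures $z=\lambda_{i+1:n}$,
\begin{equation}\label{eq:W}
W_i(x,dz)=\prod_{l=i+1}^n\tilde\Psi_l^p(\lambda_{0:l})\,Q_l(\lambda_{l-1},d\lambda_l).
\end{equation}
For $u$ defined on $E^{n+1}$, write $W_iu(x)=\int W_i(x,dz)u(x,z)$, with
$W_nu=u$, and put
\[
g_i=W_i1,\qquad h_i=W_if/g_i.
\]
Thus $|h_i|\leq1$ and $h_n=f$. Viewing $h_l$ as a function on $E^{n+1}$, one has
\begin{equation}\label{eq:tower}
h_i=W_ih_l/g_i,\qquad i\leq l\leq n,
\end{equation}
because integrating out $\lambda_{l+1:n}$ turns both $f$ and $h_l$ into
$g_lh_l$.

\begin{lem}\label{lem:mix}
For $0\leq i\leq n$,
\[
\frac{\sup g_i}{\inf g_i}\leq\frac1{\tilde\varepsilon_{i+1,p}^2},
\qquad
\osc(h_i)\leq2\prod_{j=0}^{\lfloor(n-i)/p\rfloor-1}\tilde\rho_{i+jp+1,p}.
\]
\end{lem}

\begin{proof}
The only factors in \eqref{eq:W} that involve $x$ are $Q_{i+1}$ and the
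$\tilde\Psi_l^p$ with $l\leq i+p-1$. By Hypotheses 1 and 3, changing $x$
multiplies the former by at most $\varepsilon_{i+1}^{-2}$, and each of the
latter by at most $a_lb_l$. Therefore
\begin{equation}\label{eq:compare}
W_i(x,\cdot)\leq\tilde\varepsilon_{i+1,p}^{-2}\,W_i(x',\cdot)
\qquad\text{for all }x,x'\in E^{i+1}.
\end{equation}
Comparing total masses gives the first claim.

These factors, and $f$, involve at most the last $p$ states of $x$, so every
$h_i$ depends only on the last $p$ states of its argument. In particular, if
$i+p\leq n$, then $h_{i+p}$ is a function of the future $z$ alone. By
\eqref{eq:tower}, $h_i(x)$ and $h_i(x')$ are the averages of this one function
under $W_i(x,\cdot)$ and $W_i(x',\cdot)$. Lemma \ref{lem:weight} and
\eqref{eq:compare} now give
\[
\osc(h_i)\leq\tilde\rho_{i+1,p}\,\osc(h_{i+p}).
\]
Iterate $\lfloor(n-i)/p\rfloor$ times, and bound the last oscillation by $2$.
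\end{proof}

\section{Main result\label{sec:main}}

\begin{thm}\label{thm:main}
Under Hypotheses 1 to 3, for any initial law $\zeta$, all $n,N\geq1$ and all
$p\geq p_0$,
\begin{equation}\label{eq:main}
\mathcal E_{n,N}^p\leq2\sum_{i=1}^n
\left(\phi_i\tau^p+\frac{a_ib_i}{\tilde\varepsilon_{i+1,p}^2\sqrt N}\right)
\prod_{j=0}^{\lfloor(n-i)/p\rfloor-1}\tilde\rho_{i+jp+1,p}.
\end{equation}
In particular, with $\delta_i=3\tau^p\phi_i+4a_ib_i/\sqrt N$,
\begin{equation}\label{eq:CDR}
\mathcal E_{n,N}^p\leq\frac4{\log3}\sum_{i=1}^n
\frac{\delta_i}{\tilde\varepsilon_{i+1,p}^2\,\tilde\varepsilon_{i+p+1,p}^2}
\prod_{j=2}^{\lfloor(n-i)/p\rfloor-1}\tilde\rho_{i+jp+1,p}.
\end{equation}
\end{thm}

\begin{proof}
For a probability measure $\mu$ on $E^{i+1}$, put
\[
F_i(\mu)=\frac{\mu(W_if)}{\mu(W_i1)}=g_i.\mu(h_i).
\]
Since $F_n(\mu)=\mu(f)$ and $\mu_0^N=\mu_0$,
\begin{equation}\label{eq:tele}
\mu_n^N(f)-\mu_n(f)=\sum_{i=1}^n\left\{F_i(\mu_i^N)-F_{i-1}(\mu_{i-1}^N)\right\}
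-\sum_{i=1}^n\left\{F_i(\mu_i)-F_{i-1}(\mu_{i-1})\right\}.
\end{equation}
To bound the increments, let $\mu$ be any probability measure on $E^i$, and
write $\eta=\bar Q_i\mu$, $\eta^N=S^N(\eta)$. By \eqref{eq:W},
$\mu(W_{i-1}u)=\eta(\tilde\Psi_i^pW_iu)$, so that
\begin{align*}
F_{i-1}(\mu)&=(\tilde\Psi_i^pg_i).\eta\,(h_i),\\
F_i(R_i\mu)&=(\Psi_ig_i).\eta\,(h_i),\\
F_i(R_i^N\mu)&=(\Psi_ig_i).\eta^N(h_i).
\end{align*}
The first two lines differ by a reweighting, and the last two by a sampling. By
Hypothesis 2, each of $\Psi_i$ and $\tilde\Psi_i^p$ is at most
$K=1+\phi_i\tau^p$ times the other, so Lemmas \ref{lem:weight} and
\ref{lem:sample} give
\begin{align}
\left|F_i(R_i\mu)-F_{i-1}(\mu)\right|&\leq\tfrac12\phi_i\tau^p\osc(h_i),\label{eq:bias}\\
\mathbb E\left|F_i(R_i^N\mu)-F_i(R_i\mu)\right|
&\leq\frac{a_ib_i}{\sqrt N}\,\frac{\sup g_i}{\inf g_i}\,\osc(h_i).\label{eq:var}
\end{align}
Apply \eqref{eq:bias} with $\mu=\mu_{i-1}$ to the second sum in \eqref{eq:tele}.
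Apply \eqref{eq:bias} and \eqref{eq:var} with $\mu=\mu_{i-1}^N$, conditionally
on the past, to the first sum. This yields
\[
\mathbb E\left|\mu_n^N(f)-\mu_n(f)\right|\leq\sum_{i=1}^n
\left(\phi_i\tau^p+\frac{a_ib_i}{\sqrt N}\,\frac{\sup g_i}{\inf g_i}\right)\osc(h_i),
\]
and \eqref{eq:main} follows from Lemma \ref{lem:mix}. Finally, \eqref{eq:main}
implies \eqref{eq:CDR} term by term, because all the $\tilde\varepsilon$'s and
$\tilde\rho$'s lie in $(0,1)$ and $4/\log3>1$.
\end{proof}

Inequality \eqref{eq:CDR} is Theorem 7 of \citet{CDR}. In \eqref{eq:main}, the
sampling term is divided by one mixing coefficient instead of two, and the
truncation term by none. Their time-uniform estimate follows, with its original
constants.

\begin{cor}\label{cor:unif}
Suppose in addition that $a_nb_n\leq c$, $\varepsilon_n\geq\varepsilon>0$ and
$\phi_n\leq\phi$ for all $n$. Let $t=\log\{4c/(3\phi\sqrt N)\}/\log\tau$ and
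$p=\lceil t\rceil$. If $N$ is large enough that $t\geq3\vee p_0$, then, for all
$n$,
\[
\mathcal E_{n,N}^p\leq C\{\log N+D\}
\left(\frac1{\sqrt N}\right)^{1+3\log c/\log\tau},
\]
where
\[
C=\frac{16}{\varepsilon^6c^2\log(1/\tau)}
\left(\frac{4c}{3\phi}\right)^{3\log c/\log\tau},
\qquad D=2\log\frac{3\phi}{4c\tau}.
\]
\end{cor}

\begin{proof}
With $K=c^{p-1}/\varepsilon^2\geq1$, one has
$\tilde\varepsilon_{k,p}^{-2}\leq K$ and $\tilde\rho_{k,p}\leq1-1/K$. Since
$\lfloor(n-i)/p\rfloor$ takes each value at most $p$ times, the products in
\eqref{eq:main} add up to at most $pK$. As $\phi\tau^p\leq4c/(3\sqrt N)$,
\[
\mathcal E_{n,N}^p\leq2pK\left(\phi\tau^p+\frac{cK}{\sqrt N}\right)
\leq\frac{5p\,c^{2p-1}}{\varepsilon^4\sqrt N}
\leq\frac{32(t+1)\,c^{3t-2}}{\varepsilon^6\sqrt N},
\]
where we used $p\leq t+1$ and $2t+1\leq3t-2$. The last expression is the stated
bound, because $2(t+1)\log(1/\tau)=\log N+D$ and
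$c^{3t}=\{4c/(3\phi\sqrt N)\}^{3\log c/\log\tau}$.
\end{proof}

\section{Time-uniform estimates without truncation\label{sec:unif}}

The bound of Corollary \ref{cor:unif} tends to zero only if $\tau c^3<1$. We now
show that this restriction, and the loss in the exponent, can both be removed.
The idea is to use the true potentials in \eqref{eq:W}, and to record how many
states two pasts have in common. This device is classical in the theory of
chains with complete connections; see \citet{DF} and \citet{BFG}.

\begin{thm}\label{thm:unif}
Suppose that Hypotheses 1 to 3 hold, with $a_nb_n\leq c$,
$\varepsilon_n\geq\varepsilon>0$ and $\phi_n\leq\phi$ for all $n$. There is a
constant $C'$, depending only on $c,\varepsilon,\phi,\tau,p_0$, such that
\[
\mathcal E_{n,N}^p\leq\frac{C'p}{\sqrt N}\qquad\text{for all }n,N,p\geq1.
\]
\end{thm}

\begin{proof}
Define $W_i$, $g_i$, $h_i$ and $F_i$ as before, with $\Psi_l$ in place of
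$\tilde\Psi_l^p$. Then \eqref{eq:tower}, \eqref{eq:tele} and \eqref{eq:var}
still hold, and the left side of \eqref{eq:bias} is zero.

For $x,x'\in E^{i+1}$, write $x\sim_mx'$ if their last $m$ states agree. This is
no constraint if $m=0$, and means $x=x'$ if $m>i$. On two paths that share their
last $q$ states, the ratio of the values of $\Psi_l$ is at most $c$. If
$q\geq p_0$, it is also at most $(1+\phi\tau^q)^2\leq\exp(2\phi\tau^q)$, by
Hypothesis 2. Taking $q=m+l-i$ for each $l>i$, we find that $x\sim_mx'$ implies
$W_i(x,\cdot)\leq L_mW_i(x',\cdot)$, where
\[
L_0=\frac{c^{p_0}}{\varepsilon^2}\exp\left(\frac{2\phi}{1-\tau}\right),
\qquad
L_m=\exp\left(\frac{2\phi\tau^m}{1-\tau}\right)\quad\text{for }m\geq p_0.
\]
Put $r_m=(L_m-1)/(L_m+1)$. Since $r_0<1$, and $r_m\leq\phi\tau^m/(1-\tau)$ for
$m\geq p_0$, we may fix an integer $k\geq p_0$ such that
$\theta=\sum_{j\geq0}r_{jk}<1$. Let
\[
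v_i(m)=\sup_{x\sim_mx'}|h_i(x)-h_i(x')|,\qquad V(m)=\sum_{i=1}^nv_i(m).
\]
As $v_i(0)=\osc(h_i)$ and $\sup g_i\leq L_0\inf g_i$, equations \eqref{eq:tele}
and \eqref{eq:var} give
\begin{equation}\label{eq:V}
\mathbb E\left|\mu_n^N(f)-\mu_n(f)\right|\leq cL_0V(0)/\sqrt N.
\end{equation}

Let $m$ be a multiple of $k$, and $x\sim_mx'$. In the average \eqref{eq:tower}
for $h_i(x)$, first replace the measure $W_i(x,\cdot)$ by $W_i(x',\cdot)$, using
Lemma \ref{lem:weight}, and then replace the function $h_l(x,\cdot)$ by
$h_l(x',\cdot)$. This shows that
\[
v_i(m)\leq r_mv_l(0)+v_l(m+l-i),\qquad i\leq l\leq n.
\]
Take $l=i+k$ when $i\leq n-k$. For the other indices, of which there are at most
$k$, take $l=n$; the right side is then at most $2r_m+2\cdot\mathbf 1_{m<p}$,
because $h_n=f$ depends only on the last $p$ states. Summing over $i$,
\[
V(m)-V(m+k)\leq r_m\{V(0)+2k\}+2k\,\mathbf 1_{m<p}.
\]
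Now sum over $m=0,k,2k,\ldots$. Since $V(m)=0$ for $m>n$, we obtain
$V(0)\leq\theta\{V(0)+2k\}+2(p+k)$. As $V(0)$ is finite,
$V(0)\leq(2p+4k)/(1-\theta)$, and \eqref{eq:V} gives the result with
$C'=cL_0(2+4k)/(1-\theta)$.
\end{proof}

For example, \citet[Section 8.2]{CDR} check Hypotheses 2 and 3, with constants
uniform in time, for a univariate mixture Kalman model with bounded
observations. Theorem \ref{thm:unif} applies to that model whether or not
$\tau c^3<1$.

\section{Conclusion}

The error bound for path-dependent potentials rests on one property of the
model, inequality \eqref{eq:compare}: any two pasts give comparable weights to
the future. The rest is an inequality between averages, a variance bound and a
telescoping sum. The comparison \eqref{eq:compare} uses the uniform bounds of
Hypotheses 1 and 3 in an essential way. It would be interesting to know whether
a local version of it is enough to treat unbounded potentials, and in particular
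the mixture Kalman filter with unbounded observations.

\end{document}
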